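# Function spaces for weighted subcoercive operators: the full range of exponents and a classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** On every connected Lie group, the Besov and Triebel–Lizorkin spaces defined by the heat semigroup of a weighted subcoercive operator are independent of the operator for all $p,q\in(0,\infty]$. We prove this, and we determine which heat quasi-norms describe these spaces. Conversely, each of the spaces determines the filtration of the Lie algebra up to a constant factor, the only exceptions being the spaces $L^p$, $1<p<\infty$.

## 1. Introduction

A scale of function spaces built from a differential operator should reflect the underlying geometry rather than the particular operator. This raises two questions: which changes of the data leave the spaces unchanged, and how much of the geometry can be recovered from the spaces?

Let $G$ be a connected Lie group with a relatively invariant measure $\beta$, and let its Lie algebra carry an admissible filtration. For a weighted subcoercive operator $L$ of degree $D$, Bruno, Calzi and Peloso [2] defined the spaces $B^{p,q}_\alpha(\beta)$ and $F^{p,q}_\alpha(\beta)$ by adding $\|e^{-t_0L}f\|_{L^p(\beta)}$ to a mixed $L^p(\beta)$–$L^q(\mu)$ norm of
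$$t^{-\alpha/D}(tL)^me^{-tL}f(x).$$
Their central result [2, Theorem 7.2] says that the choices of $L$, $t_0$, the integer $m>\alpha/D$ and the sampling measure $\mu$ are immaterial. It requires $p,q\in[1,\infty]$, and also $1<p<\infty$ for Triebel–Lizorkin spaces.

We prove the following, with no assumption on the growth of $G$ or on the self-adjointness of $L$.

**(I)** (Full range, Theorem 4.1.) The independence theorem holds for both scales, for all $p,q\in(0,\infty]$ and all $\alpha\in\mathbb R$.

**(II)** (Sharpness, Theorem 6.1.) For $q<\infty$, its assumptions on $m$ and $\mu$ are necessary. For $q=\infty$ only the support of $\mu$ matters, and we again find the exact conditions.

**(III)** (Converse, Theorem 7.1.) We list all coincidences between the spaces attached to two filtrations, two measures and two sets of exponents. If the filtrations are not proportional, the only common spaces are $F^{p,2}_0(\beta)=L^p(\beta)$, $1<p<\infty$.

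Weighted subcoercive operators are due to ter Elst and Robinson [11], and the theory in [2] extends that of Bruno, Peloso and Vallarino [3] for sub-Laplacians. Calzi added the spaces $F^{\infty,q}_\alpha$ with $q\ge1$ in [6]. In [7, 8] he treated all $p,q\in(0,\infty]$ on groups of polynomial growth, using the spectral calculus of a self-adjoint operator. Calzi and Rizzo [9, Introduction] remark that, on a general group, the heat semigroup does not seem to suffice even to define $F^{p,2}_0$ for $p\le1$. Exponents below $1$ also appear in [18, Chapter 7] for Riemannian structures and in [13] for homogeneous groups.

The closest predecessors of (III) are the classifications of anisotropic spaces on $\mathbb R^n$ [1, 10, 14, 19], where the exception $L^p$ already occurs, and the classification of Hardy spaces on homogeneous groups by Bruno and van Velthoven [4]. In our setting neither dilations nor a Euclidean Fourier transform are available. We classify equalities only; inclusions between spaces of different filtrations are not studied here.

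For (I) we use Peetre's maximal function [15] and the absorption argument of Strömberg and Torchinsky [17] (see also [5]), with exponential weights as in Rychkov [16]. The semigroup law takes the place of spectral localization, and the comparison of two operators follows the scheme of [2]. For (II) and (III) we construct approximate eigenfunctions shared by the operators of two different filtrations. They reduce both problems to classical tests with trigonometric polynomials.

Section 2 fixes the setting and Section 3 contains the maximal estimates. We prove (I) in Section 4. The approximate eigenfunctions are built in Section 5, and (II) and (III) are proved in Sections 6 and 7.

## 2. Preliminaries

### 2.1. Filtrations and measures

Let $G$ be a connected Lie group of dimension $n\ge1$, with Lie algebra $\mathfrak g$ and left Haar measure $dx$. Up to a constant factor, a relatively invariant measure has the form $d\beta=\chi\,dx$, with $\chi$ a positive character. We write $\|\cdot\|_p$ for the quasi-norm of $L^p(\beta)$, and $\mathbb N=\{0,1,\dots\}$.

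An *admissible filtration* is an increasing, right-continuous, exhaustive family $(\mathfrak g_\lambda)$ of subspaces of $\mathfrak g$, with commensurable jumps, such that $\mathfrak g_\lambda=0$ for $\lambda<1$ and $[\mathfrak g_\lambda,\mathfrak g_{\lambda'}]\subseteq\mathfrak g_{\lambda+\lambda'}$. Put $\deg X=\min\{\lambda:X\in\mathfrak g_\lambda\}$. A basis $X_1,\dots,X_n$ is *compatible* if each $\mathfrak g_\lambda$ is spanned by part of it. We fix one and set $d_j=\deg X_j$ and $Q=\sum_jd_j$.

The degree of an element of the enveloping algebra $U(\mathfrak g)$ is the largest value of $\sum_j\gamma_jd_j$ over the monomials $X_1^{\gamma_1}\cdots X_n^{\gamma_n}$ occurring in it. The structure constants $c_{jk}^l$ vanish when $d_l>d_j+d_k$. Keeping only those with $d_l=d_j+d_k$ gives the graded algebra $\mathfrak g_*$, with basis $(\bar X_j)$.

An operator $L\in U(\mathfrak g)$ of degree $D$ is *weighted subcoercive* if the principal part of $L+L^*$ is a positive Rockland operator on the group $G_*$ of $\mathfrak g_*$. In particular, this principal part is non-zero in every non-trivial one-dimensional unitary representation. One has $D\ge2$. If all the $D_0/d_j$ are even integers, then
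$$L_0=\sum_{j=1}^n(-\mathrm iX_j)^{D_0/d_j}\tag{2.1}$$
is weighted subcoercive, by the argument of [2, Proposition 4.9].

The control modulus $|x|_*$ is the infimum of the $\varepsilon>0$ for which $x$ is reached from the identity in unit time by a curve with velocity $\sum_j\phi_jX_j$, where $|\phi_j|\le\min(\varepsilon,\varepsilon^{d_j})$. It is symmetric and subadditive, and different compatible bases give equivalent moduli. Put $B_\rho=\{|x|_*<\rho\}$ and $B(x,\rho)=xB_\rho$. Then $|B_\rho|\asymp\rho^Q$ for $\rho\le1$, $|B_\rho|\le Ce^{C\rho}$ for all $\rho$, and every character is at most $Ce^{C|x|_*}$ [2, Section 4.3].

### 2.2. The heat semigroup

Let $\mathcal S$ be the space of smooth $\phi$ such that $\int e^{c|x|_*}|X\phi|\,dx<\infty$ for all $c>0$ and $X\in U(\mathfrak g)$, and let $\mathcal S'$ be its dual. Neither depends on the filtration. We use two facts about a weighted subcoercive operator $L$.

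First, for $f\in\mathcal S'$ the map $t\mapsto e^{-tL}f$ is smooth from $[0,\infty)$ into $\mathcal S'$, with derivative $-Le^{-tL}f$, and the same holds in $\mathcal S$ [2, Lemma 5.13]. Hence, for $\tau>0$ and $K\ge1$,
$$f=\sum_{k<K}\frac{\tau^k}{k!}L^ke^{-\tau L}f+\frac1{(K-1)!}\int_0^\tau t^{K-1}L^Ke^{-tL}f\,dt.\tag{2.2}$$

Second, we have the Gaussian estimates of [11] in the form of [2, Theorem 5.4]. Given $X,Y\in U(\mathfrak g)$ and $T>0$, there are $b,C>0$ such that
$$|Xe^{-tL}Yg(x)|\le Ct^{-(Q+\deg X+\deg Y)/D}\int_G|g(xz)|\,e^{-b(|z|_*^D/t)^{1/(D-1)}}dz\tag{2.3}$$
for $0<t\le T$ and every function $g$ of at most exponential growth.

By the Hahn–Banach theorem, each $f\in\mathcal S'$ is a finite sum of left-invariant derivatives of such functions. So $e^{-tL}f$ is smooth for $t>0$, and
$$|Xe^{-tL}f(x)|\le Ct^{-C}e^{C|x|_*},\qquad 0<t\le T,\tag{2.4}$$
with $C$ depending on $f$, $X$ and $T$.

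### 2.3. Quasi-norms

Fix $A\in\{B,F\}$, $p,q\in(0,\infty]$ and $\alpha\in\mathbb R$. Let $\mu$ be a positive Radon measure on $(0,\infty)$ with bounded support. For a function $H(t,x)$, let $[H]_\mu$ be its quasi-norm in $L^q(\mu;L^p(\beta))$ if $A=B$, and in $L^p(\beta;L^q(\mu))$ if $A=F$. The one exception is *the $F^\infty$ case*, namely $A=F$ and $q<p=\infty$. There, following Frazier and Jawerth [12], we put
$$[H]_\mu=\sup_{x\in G,\ 0<\rho\le1}\Big(\frac1{|B_\rho|}\int_{B(x,\rho)}\int_{(0,\rho^D]}|H(t,y)|^q\,d\mu(t)\,dy\Big)^{1/q}.$$
The two types coincide when $p=q$.

For $m\in\mathbb N$ and $t_0\ge0$ put $W_t=(tL)^me^{-tL}$ and
$$\mathcal N(f)=\|e^{-t_0L}f\|_p+[t^{-\alpha/D}W_tf]_\mu.$$
If $t_0=0$, the first term means $\liminf_{t\to0}\|e^{-tL}f\|_p$. For $p\ge1$ this is equivalent to the $L^p$ norm of the distribution $f$ used in [2].

Fix a norm on $U(\mathfrak g)$ and $\varepsilon\in(0,1]$. We define $\mathcal N^*(f)$ by replacing $W_tf$ with
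$$t^m\max\big\{|Xe^{-sL}Yf|:\ s\in[\varepsilon t,t/\varepsilon],\ \deg X+\deg Y\le mD,\ |X|,|Y|\le1\big\}.$$
Clearly $\mathcal N\lesssim\mathcal N^*$.

As in [2], $\mu$ is a *sampling measure* if, for some $\varepsilon_0\in(0,1)$,
$$\sup_{s>0}\mu((s,2s])<\infty,\qquad\inf_{0<s\le\varepsilon_0}\mu((\varepsilon_0s,s])>0.\tag{2.5}$$

**Definition 2.1.** A *datum* $(L,m,\mu,t_0)$ consists of a weighted subcoercive operator, some $m\in\mathbb N$ with $m>\alpha/D$, a sampling measure, and some $t_0\ge0$, with $t_0>0$ if $\alpha\le0$. We fix one datum and set
$$A^{p,q}_\alpha(\beta)=\{f\in\mathcal S':\mathcal N(f)<\infty\},\qquad\|f\|_A=\mathcal N(f).$$

## 3. Maximal functions and auxiliary results

Fix $0<r<\min(1,p,q)$ and a number $a$ which is large in terms of $r$, $\chi$ and the constants of Section 2.1. For $0<\rho\le1$ put $w_\rho(z)=(1+|z|_*/\rho)e^{|z|_*}$ and
$$P_\rho g(x)=\sup_{z\in G}\frac{|g(xz)|}{w_\rho(z)^a},\qquad M_\rho g(x)=\Big(\rho^{-Q}\int_G\frac{|g(xz)|^r}{w_\rho(z)^{ar}}\,dz\Big)^{1/r}.$$
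The weight $w_\rho$ is symmetric and submultiplicative, and $\int w_\rho^{-b}\,dz\lesssim\rho^Q$ for large $b$. For $\rho'\le\rho$ we have $w_\rho\le w_{\rho'}\le(\rho/\rho')w_\rho$, so
$$P_\rho g\le(\rho/\rho')^aP_{\rho'}g,\qquad M_\rho g\le(\rho/\rho')^aM_{\rho'}g.\tag{3.1}$$

Call $h\ge0$ *$\rho$-regular* if $h(xz)\le w_\rho(z)^ah(x)$ for all $x,z$. Both $P_\rho g$ and $M_\rho g$ are $\rho$-regular. If $|g|\le h$ and $h$ is $\rho$-regular, then $P_\rho g\le h$.

**Lemma 3.1.** *Let $C_0\ge1$ and $X,Y\in U(\mathfrak g)$. The following hold uniformly in $\rho\in(0,1]$, for $g$ of at most exponential growth.*

(i) *If $0<t\le C_0\rho^D$, then $P_\rho(Xe^{-tL}Yg)\lesssim t^{-(\deg X+\deg Y)/D}P_\rho g$.*

(ii) *If $\rho^D/C_0\le t\le C_0\rho^D$, then $P_\rho(e^{-tL}g)\lesssim(P_\rho g)^{1-r}(M_\rho g)^r$.*

*Proof.* The right sides are $\rho$-regular, so we may omit $P_\rho$ on the left. Let $\rho'=\min(\rho,t^{1/D})\asymp t^{1/D}$. The Gaussian in (2.3) is $O(w_{\rho'}^{-b})$ for every $b$. For (i), use $|g(xz)|\le w_{\rho'}(z)^aP_\rho g(x)$. For (ii), we have $|e^{-tL}g(x)|\lesssim\rho^{-Q}\int|g(xz)|w_\rho(z)^{-a}dz$, and we bound the power $1-r$ of the integrand by its supremum. ∎

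For a sequence $(g_j)_{j\in\mathbb N}$ of functions, let $|||(g_j)|||$ be its quasi-norm in $\ell^q(L^p(\beta))$ if $A=B$, and in $L^p(\beta;\ell^q)$ if $A=F$. In the $F^\infty$ case put instead
$$|||(g_j)|||=\sup_{x\in G,\ l\in\mathbb N}\Big(\frac1{|B_{2^{-l}}|}\int_{B(x,2^{-l})}\sum_{j\ge l}|g_j|^q\,dy\Big)^{1/q}.$$
In every case $|||\cdot|||^r$ is countably subadditive.

**Lemma 3.2.** (i) *We have $\|M_\rho g\|_p\lesssim\|g\|_p$ uniformly in $\rho$, and $|||(M_{2^{-j}}g_j)|||\lesssim|||(g_j)|||$.*

(ii) *If each $g_j$ is $2^{-j}$-regular and $\eta>0$, then*
$$\sup_k\|g_k\|_p+\Big|\Big|\Big|\Big(\sum_k2^{-\eta|j-k|}g_k\Big)_j\Big|\Big|\Big|\lesssim|||(g_j)|||.$$

*Proof.* (i) Put $b=ar$ and $\mathcal K^b_\rho h(x)=\rho^{-Q}\int h(xz)w_\rho(z)^{-b}dz$ for $h\ge0$. Since $(M_\rho g)^r=\mathcal K_\rho^b(|g|^r)$, it suffices to bound these linear operators with the exponents $p/r,q/r>1$.

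A decomposition into dyadic annuli gives
$$\sup_\rho\mathcal K^b_\rho h(x)\lesssim\sup_{\rho\le1}\frac1{|B_\rho|}\int_{B(x,\rho)}h\,dy+\int_Gh(xz)e^{-b|z|_*}dz.$$
Both terms are bounded on $L^s(\beta)$ for $1<s\le\infty$. For the first, use Vitali's lemma, since $\beta$ is locally doubling and $\chi$ is essentially constant on unit balls. For the second, use Minkowski's inequality, since right translation by $z$ has norm at most $Ce^{C|z|_*}$.

The transposes of the $\mathcal K_\rho^b$ with respect to $\beta$ are dominated by $C\mathcal K_\rho^{b-C}$, so they obey the same maximal bound. Thus, for $1<s<\infty$, the map $(h_j)\mapsto(\mathcal K^b_{2^{-j}}h_j)$ is bounded on $L^s(\ell^\infty)$, on $L^s(\ell^1)$ by duality, and on $L^s(\ell^{q/r})$ by interpolation. This settles everything except the $F^\infty$ case.

In that case, Jensen's inequality gives $(M_{2^{-j}}g_j)^q\lesssim\mathcal K^b_{2^{-j}}(|g_j|^q)$. For $j\ge l$ and $y\in B(x,2^{-l})$ we have
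$$w_{2^{-j}}(y^{-1}z)^{-b}\lesssim w_{2^{-l}}(x^{-1}z)^{-b/2}\,w_{2^{-j}}(z^{-1}y)^{-b/2}.$$
Integrating in $y$ and summing, the average of $\sum_{j\ge l}(M_{2^{-j}}g_j)^q$ over $B(x,2^{-l})$ is $\lesssim\mathcal K^{b/2}_{2^{-l}}H(x)$, where $H=\sum_{j\ge l}|g_j|^q$. The weight $w_{2^{-l}}$ is essentially constant on balls of radius $2^{-l}$. By Fubini's theorem, the last expression is therefore controlled by the supremum of the averages of $H$ over such balls.

(ii) The bound for $\|g_k\|_p$ is trivial except in the $F^\infty$ case, where regularity bounds $g_k(x)^q$ by a multiple of its average over $B(x,2^{-k})$. Consequently the shifted sequence $(g_{j-i})_j$, extended by zero, has quasi-norm $\lesssim(1+|i|)^{1/q}|||(g_j)|||$. Now sum the $r$-th powers over $i\in\mathbb Z$. ∎

For the rest of the section fix a datum and $f\in\mathcal S'$, and write
$$u(t)=e^{-tL}f,\qquad v(t)=L^mu(t).$$
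Choose an integer $h\ge2$ with $2^{-hD}\le\varepsilon_0$, and let $I_j=(2^{-(j+h)D},2^{-jD}]$. These intervals have bounded overlap, and $\mu(I_j)\asymp1$ for $j\ge h$. Put
$$U_j=\sup_{t\in I_j}P_{2^{-j}}v(t),\qquad v_j=\Big(\int_{I_j}|v(s)|^r\,d\mu(s)\Big)^{1/r},\qquad V_j=M_{2^{-j}}v_j.$$

**Lemma 3.3.** *For every $N>0$ we have $U_j\lesssim\sum_{k>j}2^{-N(k-j)}V_k$, with a constant independent of $f$ and $j$.*

*Proof.* **Step I.** Let $j'=j+h+1$, $t\in I_j$ and $s\in I_{j'}$. Then $v(t)=e^{-(t-s)L}v(s)$ and $t-s\asymp2^{-jD}$. By Lemma 3.1(ii) and (3.1),
$$U_j\lesssim U_{j'}^{1-r}\,(M_{2^{-j'}}v(s))^r.$$
Average over $s$ with respect to $\mu$ and apply Young's inequality:
$$U_j\le CU_{j'}^{1-r}V_{j'}^r\le2^{-N(h+1)}U_{j'}+C_NV_{j'}.$$
Iteration proves the lemma at every point $x$ such that
$$2^{-Nk}U_k(x)\to0\quad\text{as }k\to\infty.\tag{3.2}$$

**Step II.** By (2.4), condition (3.2) holds everywhere once $a,N$ are replaced by suitable $a'\ge a$ and $N'\ge N+a$, which depend on $f$. Increasing $a$ decreases $V_k$. So Step I gives, for $t\in I_j$,
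$$|v(t)(xz)|\le C_f\sum_{k>j}2^{-(N+a)(k-j)}V_k(xz)\le C_f\,w_{2^{-j}}(z)^a\sum_{k>j}2^{-N(k-j)}V_k(x).$$
Hence $2^{-Nj}U_j(x)\le C_f\sum_{k>j}2^{-Nk}V_k(x)$. Thus (3.2) holds for the original $a,N$ whenever the series in the statement is finite. ∎

Given $T\ge1$, put $\Phi=\sup_{t\in[1/2,T+2]}P_1u(t)$. Since $1/4\in I_0$, Lemma 3.1(i) gives
$$\sup_{t\in[1/2,T+2]}P_1v(t)\lesssim U_0.\tag{3.3}$$

**Lemma 3.4.** *Uniformly in $f$ and $\tau\in(0,T]$,*
$$\Phi\lesssim U_0+M_1\Big(|u(\tau)|+\int_\tau^Tt^{m-1}|v(t)|\,dt\Big).$$

*Proof.* By (3.3) we may assume $m\ge1$. Taylor's formula reads
$$u(\tau)=g+\frac1{(m-1)!}\int_\tau^T(t-\tau)^{m-1}v(t)\,dt,\qquad g=\sum_{k<m}\frac{(T-\tau)^k}{k!}L^ku(T).$$
So it suffices to prove $\Phi\lesssim M_1g+U_0$.

By Lemma 3.1(i), $P_1g\lesssim P_1u(T/2)\le\Phi$. Apply $e^{-sL}$, with $s\in[1,2]$, to the formula for $u(\tau)$. Lemma 3.1(ii) and (3.3) yield
$$P_1u(\tau+s)\lesssim\Phi^{1-r}(M_1g)^r+U_0.$$
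If $J'$ is a unit subinterval of $J=[1/2,T+2]$, every $\phi\in C^m(J)$ satisfies
$$\sup_J|\phi|\lesssim\sup_{J'}|\phi|+\sup_J|\phi^{(m)}|,$$
by comparison with its Taylor polynomial. Apply this to $t\mapsto u(t)(y)$, with $J'=[\tau+1,\tau+2]$. We obtain
$$\Phi\lesssim\Phi^{1-r}(M_1g)^r+U_0,$$
which gives the claim wherever $\Phi$ is finite.

By (2.4), $\Phi$ is finite everywhere if $a$ is replaced by a larger exponent depending on $f$. Hence $|u(t)|\le C_f(M_1g+U_0)$ for $t\in J$, where we may use the original exponent on the right. The right side is $1$-regular, so the original $\Phi$ is finite wherever $M_1g+U_0$ is. ∎

Define the $2^{-k}$-regular functions
$$f_0^*=U_0+\Phi,\qquad f_k^*=2^{-kmD}U_k\quad(k\ge1).$$

**Proposition 3.5.** *Let $L'$ be weighted subcoercive of degree $D'$. Let $\deg X+\deg Y\le\ell$, $N>0$ and $C_0\ge1$. If $j\in\mathbb N$ and $C_0^{-1}\le2^{jD'}s\le C_0$, then*
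$$2^{-j\ell}|Xe^{-sL'}Yf|\lesssim\sum_{k\le j}2^{-\ell(j-k)}f_k^*+\sum_{k>j}2^{-N(k-j)}f_k^*.$$

*Proof.* **Step I.** Choose an integer $K'>\deg X/D'$. Let $g$ be smooth, with all derivatives of at most exponential growth, and let $0<s\le C_0\rho^{D'}$. We claim that
$$|Xe^{-sL'}g|\lesssim\rho^{-\deg X}\big(P_\rho g+\rho^{K'D'}P_\rho(L'^{K'}g)\big).\tag{3.4}$$
Expand $g$ by (2.2) for $L'$, with $\tau=\rho^{D'}$ and order $K'$, and apply $Xe^{-sL'}$. By Lemma 3.1(i), the finite sum is $\lesssim\rho^{-\deg X}P_\rho g$. The integral is
$$\lesssim P_\rho(L'^{K'}g)\int_0^\tau t^{K'-1}(s+t)^{-\deg X/D'}dt.$$
This proves (3.4).

**Step II.** Expand $f$ by (2.2) for $L$, with $\tau=1$ and a large order $K>m$. For $t\in(2^{-(k+1)D},2^{-kD}]$, both $t$ and $t/2$ belong to $I_k$, and the integrand with respect to $dt/t$ is a constant multiple of
$$g_t=(tL)^{K-m}\,t^mv(t)=(tL)^{K-m}e^{-tL/2}\,t^mv(t/2).$$

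If $k\le j$, apply (3.4) to $Yg_t$ with $\rho=2^{-k}$. The second formula for $g_t$ and Lemma 3.1(i) give
$$|Xe^{-sL'}Yg_t|\lesssim2^{k\ell}f_k^*.$$
In the same way, the terms $L^ie^{-L/2}u(1/2)$ of the finite sum contribute $O(f_0^*)$.

If $k>j$, use the first formula, Lemma 3.1(i) for $L'$, and (3.1):
$$|Xe^{-sL'}Yg_t|\lesssim2^{j\ell}2^{-(k-j)(K-m)D}P_{2^{-j}}(t^mv(t))\lesssim2^{j\ell}2^{-(k-j)((K-m)D-a)}f_k^*.$$
Take $K$ with $(K-m)D-a\ge N$ and integrate in $t$. ∎

## 4. Besov and Triebel–Lizorkin spaces

**Theorem 4.1.** *Let $A\in\{B,F\}$, $p,q\in(0,\infty]$ and $\alpha\in\mathbb R$. For every datum and every $\varepsilon\in(0,1]$,*
$$\mathcal N(f)\asymp\mathcal N^*(f)\asymp\|f\|_A\qquad\text{for all }f\in\mathcal S'.$$

*Proof.* It suffices to prove $\mathcal N'^*\lesssim\mathcal N$ for any two data, the second marked by primes. Use the notation of Section 3 for the first datum, with $T=\max(1,t_0)$, and put
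$$\mathcal M(f)=|||(2^{k\alpha}f_k^*)|||.$$

**Step I: $\mathcal M(f)\lesssim\mathcal N(f)$.** By Hölder's inequality, $v_j\lesssim\|v(s)\|_{L^q_s(I_j,\mu)}$ pointwise. By Minkowski's and Hölder's inequalities, $\|v_j\|_p\lesssim\big\|\|v(s)\|_p\big\|_{L^q_s(I_j,\mu)}$. The intervals $I_j$ have bounded overlap, and they lie in $(0,2^{-lD}]$ for $j\ge l$. Lemma 3.3 with large $N$ and Lemma 3.2 therefore give
$$|||(2^{j(\alpha-mD)}U_j)|||\lesssim|||(2^{j(\alpha-mD)}v_j)|||\lesssim[t^{-\alpha/D}W_tf]_\mu.\tag{4.1}$$

Next, by (3.3),
$$\int_\tau^Tt^{m-1}|v(t)|\,dt\lesssim U_0+\sum_{j:\,2^{-jD}>\tau}2^{-jmD}U_j.$$
By (4.1) and Lemma 3.2(ii), the $j$-th term has $L^p$ quasi-norm $\lesssim2^{-j\alpha}[t^{-\alpha/D}W_tf]_\mu$. So Lemmas 3.4 and 3.2(i) give
$$\|\Phi\|_p\lesssim\|u(\tau)\|_p+[t^{-\alpha/D}W_tf]_\mu.$$
The constant may depend on $\tau$, but is uniform in $\tau$ if $\alpha>0$. Take $\tau=t_0$ if $t_0>0$, and let $\tau\to0$ otherwise.

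**Step II: $\mathcal N'^*(f)\lesssim\mathcal M(f)$.** The maximum over $X,Y$ in $\mathcal N'^*$ reduces to finitely many pairs of monomials. Apply Proposition 3.5 with $\ell=m'D'>\alpha$ and $N>|\alpha|$. For some $\eta>0$ and all $t\in(2^{-(j+1)D'},2^{-jD'}]$, the function inside $[\cdot]_{\mu'}$ is
$$\lesssim\sum_k2^{-\eta|j-k|}\,2^{k\alpha}f_k^*.$$
The same bound with $j=0$ holds for $t>1$ in the support of $\mu'$. By (2.5) and Lemma 3.2(ii), the second term of $\mathcal N'^*(f)$ is $\lesssim\mathcal M(f)$.

For the first term use Proposition 3.5 with $\ell=0$. It gives $|e^{-t_0'L'}f|\lesssim\sum_k2^{-Nk}f_k^*$ if $t_0'>0$, and $\sup_{t\le1}|e^{-tL'}f|\lesssim\sum_kf_k^*$. Since $\|f_k^*\|_p\lesssim2^{-k\alpha}\mathcal M(f)$, the first bound suffices when $t'_0>0$. The second suffices when $t_0'=0$, because then $\alpha>0$. ∎

**Corollary 4.2.** *The space $A^{p,q}_\alpha(\beta)$ is a quasi-Banach space containing $C_c^\infty(G)$. It embeds continuously in $B^{p,\infty}_\alpha(\beta)$ and in $\mathcal S'$, and it does not depend on the compatible basis.*

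*Proof.* The inclusion of $C_c^\infty(G)$ follows from Lemma 3.1(i). The estimate $\|f_k^*\|_p\lesssim2^{-k\alpha}\|f\|_A$ gives the first embedding. By regularity, it also gives $f_k^*(x)\lesssim2^{Ck}e^{2a|x|_*}\|f\|_A$.

Pair (2.2), for $\tau=1$ and large $K$, with $\phi\in\mathcal S$. Move onto $\phi$ the powers $L^k$ in the sum and $L^{K-m}$ in the integral. This bounds $|\langle f,\phi\rangle|$ by $\|f\|_A$ times a fixed seminorm of $\phi$. A Cauchy sequence thus converges in $\mathcal S'$, so its images under $W_t$ and $e^{-L}$ converge pointwise. Fatou's lemma then gives convergence in quasi-norm.

The basis enters only through the balls in the $F^\infty$ case. Equivalent moduli give equivalent sequence quasi-norms, by local doubling, so Step II above allows the second datum to use a different basis. ∎

## 5. Wave packets

Let $(\tilde{\mathfrak g}_\lambda)$ be a second admissible filtration, whose associated objects carry a tilde. In this section we assume
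$$\min_{X\in\mathfrak g\setminus\{0\}}\widetilde{\deg}\,X/\deg X=1.\tag{5.1}$$
Any two flags of subspaces have a common adapted basis, so we take $(X_j)$ compatible with both filtrations. Then $\tilde d_j\ge d_j$, the set $J=\{j:\tilde d_j=d_j\}$ is non-empty, and $\tilde B_\rho\subseteq B_\rho$ for $\rho\le1$. We order the basis as follows.

- If the filtrations are equal, $d_1=\min_jd_j$.
- If they are distinct, $1\notin J$, $n\in J$, $d_1=\min_{j\notin J}d_j$ and $d_n=\min_{j\in J}d_j$.

In both cases,
$$c_{jk}^1=0\quad\text{whenever }d_j+d_k=d_1.\tag{5.2}$$
This is vacuous for equal filtrations. For distinct ones, such $j,k$ lie in $J$, so $\tilde d_j+\tilde d_k=d_1<\tilde d_1$, which forces $c^1_{jk}=0$.

### 5.1. Construction

For small $\delta>0$, use the coordinates $x\mapsto\exp(\sum_j\delta^{d_j}x_jX_j)$ on $[-1,1]^n$, and call their image $\Omega$. Then $\Omega\subseteq\overline{B_\delta}$. In these coordinates, the density of $\delta^{-Q}\beta$ tends uniformly to a positive constant as $\delta\to0$.

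Let $Y_j$ be the expression of $\delta^{d_j}X_j$ in these coordinates. Its value at $x$ is the image of the $j$-th unit vector under $\operatorname{ad}x/(1-e^{-\operatorname{ad}x})$, where $\operatorname{ad}$ is computed with the structure constants $\delta^{d_j+d_k-d_l}c_{jk}^l$. These converge at a power rate to those of $\mathfrak g_*$. Hence, for some $\eta_0>0$,
$$Y_j=\bar X_j+O(\delta^{\eta_0})\quad\text{in }C^\infty([-1,1]^n),$$
where $\bar X_j$ is written in exponential coordinates on $G_*$.

The field $\bar X_j-\partial_j$ takes values in $[\mathfrak g_*,\mathfrak g_*]$ and only has components of degree larger than $d_j$. By (5.2) and the choice of $d_n$, we get, in $C^\infty$,
$$Y_jx_1=\mathbf 1_{j=1}+O(\delta^{\eta_0})\quad(\text{all }j),\qquad Y_jx_n=\mathbf 1_{j=n}+O(\delta^{\eta_0})\quad(j\in J).\tag{5.3}$$
The second formula is asserted only for distinct filtrations. Decrease $\eta_0$ so that $\tilde d_j-d_j\ge\eta_0$ for $j\notin J$.

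Choose $0<\epsilon<\eta_0/(2d_1)$ and $0<\tilde\epsilon<\epsilon/(2d_n)$, and put
$$\rho=\delta^{1+\epsilon},\qquad\tilde\rho=\delta^{1+\tilde\epsilon},\qquad\xi=\delta^{-\epsilon d_1},\qquad\zeta=\delta^{-\tilde\epsilon d_n}.$$
For equal filtrations take $\zeta=0$ instead. Fix $\psi\in C_c^\infty((-1,1)^n)$ with $0\le\psi\le1$ and $\psi=1$ on $[-\frac12,\frac12]^n$. For $\nu\in\mathbb Z\setminus\{0\}$ define $\omega_\nu\in C_c^\infty(G)$ by
$$\omega_\nu=e^{\mathrm i(\nu\xi x_1+\zeta x_n)}\psi(x).$$

We call a family $\omega\in C^\infty_c(G)$, depending on $\delta$, a *wave packet for $L$ at scale $\rho$, with eigenvalue $z\ne0$*, if for some $\eta>0$
$$|(\rho^DL-z)^K\omega|\le C_K\,\delta^{\eta K}\mathbf 1_\Omega\qquad\text{for all }K\in\mathbb N.$$

**Lemma 5.1.** (i) *For every weighted subcoercive $L$, the family $\omega_\nu$ is a wave packet for $L$ at scale $\rho$, with eigenvalue $z_1\nu^{D/d_1}$. Here $z_1\neq0$ depends only on $L$, and $z_1=1$ for $L=L_0$.*

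(ii) *If the filtrations are distinct, $\omega_\nu$ is also a wave packet for $\tilde L_0$ at scale $\tilde\rho$, with eigenvalue $1$.*

*Proof.* Conjugation by the exponential factor turns $Y_j$ into
$$Z_j=Y_j+\mathrm i\nu\xi\,Y_jx_1+\mathrm i\zeta\,Y_jx_n.$$
Call a differential operator *small* if its coefficients are $O(\delta^\eta)$ in $C^\infty([-1,1]^n)$ for some $\eta>0$. Note that $\xi\le\delta^{-\eta_0/2}$ and $\zeta\le\delta^{-\epsilon/2}\le\delta^{-\eta_0/2}$.

(i) The conjugate of $\rho^{d_j}X_j$ is $\delta^{\epsilon d_j}Z_j$. By (5.3), this is $\mathrm i\nu\mathbf 1_{j=1}$ plus a small operator. So the conjugate of $\rho^DL$ is $z$ plus a small operator, where $z$ is the value of the principal part of $L$ under $\bar X_j\mapsto\mathrm i\nu\mathbf 1_{j=1}$.

By (5.2), this assignment defines a non-trivial one-dimensional unitary representation of $G_*$. The Rockland condition gives $\operatorname{Re}z\ne0$, and $z$ has the stated form by homogeneity. Finally, the $K$-th power of the small operator maps $\psi$ to $O(\delta^{\eta K})$.

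(ii) The conjugate of $\tilde\rho^{\tilde d_j}X_j$ is $\delta^{\tilde d_j-d_j+\tilde\epsilon\tilde d_j}Z_j$. For $j\notin J$ it is small, because $\delta^{\tilde d_j-d_j}\le\delta^{\eta_0}$. For $j\in J$ we have $j\ne1$, and (5.3) shows that it is $\mathrm i\mathbf 1_{j=n}$ plus a small operator. Conclude as in (i), using (2.1). ∎

### 5.2. Estimates

Put $E=P_\rho\mathbf 1_\Omega$. Since $\Omega B_\rho\subseteq B_{2\delta}$, we have $E\lesssim M_\rho\mathbf 1_{B_{2\delta}}$. Lemma 3.2(i) gives
$$E\le1,\qquad\|E\|_p\lesssim\delta^{Q/p}.\tag{5.4}$$
We also have $\Omega\tilde B_{\tilde\rho}\subseteq B_{2\delta}$. So (5.4) holds for $\tilde P_{\tilde\rho}\mathbf 1_\Omega$ as well, *with the same $Q$*. The next lemma applies to either filtration.

**Lemma 5.2.** *Let $\omega$ be a wave packet for $L$ at scale $\rho$ with eigenvalue $z$. Let $m\in\mathbb N$ and $N,T,t_0>0$.*

(i) *For $0<t\le T\rho^{-D}$ we have $|W_{t\rho^D}\omega|\lesssim\min(t^m,t^{-N})E$. Moreover $|e^{-t_0L}\omega|\lesssim\rho^NE$.*

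(ii) *For $t$ in a compact subset of $(0,\infty)$, we have $|W_{t\rho^D}\omega-(tz)^me^{-tz}\omega|\lesssim\delta^\eta E$.*

*Proof.* Put $\Lambda=\rho^DL$. Any fixed polynomial in $\Lambda$ maps $\omega$ to $O(\mathbf 1_\Omega)$. By Lemma 3.1(i), this proves the first estimate for $t\le1$.

For $K,K'\in\mathbb N$, the polynomials $s^K$ and $(s-z)^{K'}$ are coprime. Bézout's identity gives
$$\omega=\Lambda^Kg+g',\qquad|g|\lesssim\mathbf 1_\Omega,\qquad|g'|\lesssim\delta^{\eta K'}\mathbf 1_\Omega.$$
For $1\le t\le T\rho^{-D}$, apply Lemma 3.1(i) at the scale $\min(1,t^{1/D}\rho)$, and then (3.1):
$$|W_{t\rho^D}\omega|\lesssim(t^{-K}+\delta^{\eta K'})\,t^{a/D}E.$$
Take $K\ge N+a/D$, and then $K'$ so large that $\delta^{\eta K'}\le\rho^{DK}$. This proves the first estimate in (i). Its case $m=0$, $t=t_0\rho^{-D}$ gives the second.

For (ii), combine Lemma 3.1(i) with $\Lambda^m\omega=z^m\omega+O(\delta^\eta\mathbf 1_\Omega)$ and
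$$e^{-t\Lambda}\omega-e^{-tz}\omega=-\int_0^te^{-(t-s)z}e^{-s\Lambda}(\Lambda-z)\omega\,ds.\qquad∎$$

### 5.3. Transference to the circle

Let $\mathbb T$ carry normalized measure. For a trigonometric polynomial $\varphi=\sum_{\nu\ne0}c_\nu e^{\mathrm i\nu\theta}$ of mean zero, put
$$\omega_\varphi=\sum_\nu c_\nu\omega_\nu=\varphi(\xi x_1)\,e^{\mathrm i\zeta x_n}\psi(x).$$
Fix an integer $m_0>\max(0,\alpha/D_0)$. Let $\kappa=D_0/d_1$, which is even, and let $\sigma(t)=t^{m_0}e^{-t}$. Define
$$\mathcal V\varphi(t,\theta)=t^{-\alpha/D_0}\sum_\nu c_\nu\,\sigma(t\nu^\kappa)\,e^{\mathrm i\nu\theta},\qquad t>0.$$

Let $\langle\varphi\rangle^+$ be the quasi-norm of $\mathcal V\varphi$ in $L^q(dt/t;L^p(\mathbb T))$ if $A=B$, and in $L^p(\mathbb T;L^q(dt/t))$ if $A=F$. In the $F^\infty$ case, let $\langle\varphi\rangle^-$ be its quasi-norm in $L^q(dt/t;L^q(\mathbb T))$. In all other cases put $\langle\varphi\rangle^-=\langle\varphi\rangle^+$.

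**Proposition 5.3.** *For $\delta$ below a threshold depending on $\varphi$, and with constants independent of $\varphi$,*
$$\langle\varphi\rangle^-\lesssim\rho^\alpha\delta^{-Q/p}\|\omega_\varphi\|_A\lesssim\langle\varphi\rangle^+.\tag{5.5}$$
*If the filtrations are distinct, then in the same sense every space $\tilde A^{\tilde p,\tilde q}_{\tilde\alpha}(\tilde\beta)$ of the second filtration satisfies*
$$\tilde\rho^{\tilde\alpha}\delta^{-Q/\tilde p}\|\omega_\varphi\|_{\tilde A}\asymp\|\varphi\|_{L^{\tilde p}(\mathbb T)}.\tag{5.6}$$

*Proof.* By Theorem 4.1, we may use the datum formed by $L_0$, $m_0$, the measure $dt/t$ on $(0,1]$, and $t_0=1$. Replace the time variable by $t\rho^{D_0}$ and multiply the quasi-norm by $\rho^\alpha\delta^{-Q/p}$.

By Lemma 5.2(i) and (5.4), the first term tends to $0$ with $\delta$. The times $t\notin[\tau,1/\tau]$ contribute a quantity that tends to $0$ with $\tau$, uniformly in $\delta$. On $[\tau,1/\tau]$, Lemma 5.2(ii) lets us replace the integrand by
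$$\mathcal V\varphi(t,\xi x_1)\,e^{\mathrm i\zeta x_n}\psi(x),$$
with an error $o(1)$ in quasi-norm as $\delta\to0$.

Since $\xi\to\infty$, every $h\in C(\mathbb T)$ satisfies
$$\delta^{-Q/p}\|h(\xi x_1)\psi\|_p\to c\,\|h\|_{L^p(\mathbb T)},\tag{5.7}$$
with $c>0$ independent of $h$. Letting $\delta\to0$ and then $\tau\to0$ gives (5.5) outside the $F^\infty$ case. In that case, bound the quasi-norm from above by the $L^\infty(L^q)$ quasi-norm, and from below by the average over the single ball $B_{2\delta}$. This average includes all the times in question, because $\rho/\delta\to0$.

For (5.6), note that $\omega_\varphi$ is itself a wave packet for $\tilde L_0$ with eigenvalue $1$. The same argument replaces the integrand by $\omega_\varphi$ times a fixed function of $t$, and (5.7) applies. In the $F^\infty$ case, the lower bound follows from the one for $\tilde B^{\infty,\infty}_{\tilde\alpha}$ and Corollary 4.2. ∎

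**Lemma 5.4.** *Let $h_1,\dots,h_N$ be trigonometric polynomials. For large integers $R$ put*
$$\varphi_R=\sum_{l=1}^NR^{-l\alpha/d_1}h_l(\theta)\,e^{\mathrm iR^l\theta}.$$
*Then the following hold as $R\to\infty$.*

(i) *$\langle\varphi_R\rangle^+$ tends to $c\|(h_l)\|_{\ell^q(L^p)}$ if $A=B$, and to $c\|(h_l)\|_{L^p(\ell^q)}$ if $A=F$, where $c>0$ is independent of $N$ and $(h_l)$. If all $h_l=1$, both $\langle\varphi_R\rangle^\pm$ tend to $cN^{1/q}$.*

(ii) *For $p<\infty$, $\|\sum_lh_le^{\mathrm iR^l\theta}\|_{L^p(\mathbb T)}$ has a limit comparable with $\|(h_l)\|_{L^p(\ell^2)}$.*

*Proof.* Put $S(t)=t^{-\alpha/D_0}\sigma(t)$. In $\mathcal V\varphi_R$, the frequency $R^l+\nu$ carries the factor $(1+\nu R^{-l})^{\alpha/d_1}S((R^l+\nu)^\kappa t)$. Hence
$$\sup_\theta\Big|\mathcal V\varphi_R(t,\theta)-\sum_lS(R^{l\kappa}t)\,h_l(\theta)e^{\mathrm iR^l\theta}\Big|\to0\quad\text{in }L^q(dt/t).$$
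Approximate $S$ by functions with compact support in $(0,\infty)$. Their dilates have disjoint supports for large $R$. This proves (i), with $c=\|S\|_{L^q(dt/t)}$.

The distribution of $(\theta,R\theta,\dots,R^N\theta)$ converges weakly to Haar measure on $\mathbb T^{N+1}$, as one checks on characters. So (ii) follows from Khintchine's inequality. ∎

## 6. Necessity of the assumptions

**Theorem 6.1.** *Let $A,p,q,\alpha$ be arbitrary and let $L$ be weighted subcoercive. Let $m\in\mathbb N$, $t_0>0$, and let $\mu$ be a positive Radon measure on $(0,\infty)$ with bounded support. Then $\mathcal N\asymp\|\cdot\|_A$ if and only if $m>\alpha/D$ and*

- *for $q<\infty$: $\mu$ is a sampling measure;*
- *for $q=\infty$: there is $\varepsilon_0\in(0,1)$ such that $\mu((\varepsilon_0s,s])>0$ for all $0<s\le\varepsilon_0$.*

*Proof.* For $q<\infty$, sufficiency is Theorem 4.1. For $q=\infty$, lower semicontinuity in $t$ shows that the essential supremum equals the supremum over the support of $\mu$. This support contains that of a discrete sampling measure, and it is contained in some $(0,T]$. So Theorem 4.1 applies again.

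Conversely, assume $\mathcal N\asymp\|\cdot\|_A$ and put $\gamma=m-\alpha/D$. For $\phi\in C_c^\infty(G)$ we have $t^{-m}W_t\phi\to L^m\phi$ uniformly as $t\to0$. Choosing $\phi$ with $L^m\phi\ne0$, we deduce from $\mathcal N(\phi)<\infty$ that
$$\|t^\gamma\|_{L^q(\mu)}<\infty.\tag{6.1}$$

Use Section 5 with equal filtrations. By (5.5), $\mathcal N(\omega_1)\asymp\rho^{-\alpha}\delta^{Q/p}$ for small $\delta$. By Lemma 5.2(ii), $|W_t\omega_1|\gtrsim1$ on $\{\psi=1\}$ for $t\in[\rho^D,2\rho^D]$. If $q<\infty$, it follows that $\mu([\rho^D,2\rho^D])\lesssim1$ for all small $\rho$. This gives the first condition in (2.5).

Now Lemma 5.2(i) and (5.4) give, for each fixed $\tau\in(0,1)$ and $\delta\to0$,
$$1\lesssim o(1)+\big\|(t/\rho^D)^\gamma\big\|_{L^q((0,\tau\rho^D],\mu)}+C_\tau\|1\|_{L^q((\tau\rho^D,\rho^D/\tau],\mu)}+\tau.\tag{6.2}$$
Set aside the case in which $q=\infty$, $\gamma=0$ and the support of $\mu$ accumulates at $0$. In every other case, the second term on the right is $O(\tau^\gamma)$ if $\gamma>0$, and is $o(1)$ by (6.1) if $\gamma\le0$. Fixing a small $\tau$, we see that the third term is bounded below for all small $\rho$. This is the required lower bound on $\mu$. Together with (6.1), it forces $\gamma>0$.

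It remains to exclude the case set aside. There, Fatou's lemma gives $\mathcal N(\phi)\ge\|L^m\phi\|_p$ on $C_c^\infty(G)$. Take $\varphi_R$ with all $h_l=1$. Since $\alpha=mD$, Lemma 5.1(i) gives
$$\rho^\alpha L^m\omega_{\varphi_R}=z_1^m\sum_{l=1}^N\omega_{R^l}+o(1)\mathbf 1_\Omega.$$
By (5.5) and (5.7), $\|\sum_{l\le N}e^{\mathrm iR^l\theta}\|_{L^p(\mathbb T)}\lesssim\langle\varphi_R\rangle^+$. Lemma 5.4 then yields $N^{1/2}\lesssim1$ for all $N$, a contradiction. ∎

## 7. Classification

**Theorem 7.1.** *Let $A^{p,q}_\alpha(\beta)$ and $\tilde A^{\tilde p,\tilde q}_{\tilde\alpha}(\tilde\beta)$ be associated with two admissible filtrations of $\mathfrak g$, where $A,\tilde A\in\{B,F\}$, $p,q,\tilde p,\tilde q\in(0,\infty]$ and $\alpha,\tilde\alpha\in\mathbb R$. The two spaces coincide if and only if the following three conditions hold.*

1. *$p=\tilde p$ and $q=\tilde q$, and either $A=\tilde A$ or $p=q$.*
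2. *Either $\chi=\tilde\chi$ or $p=\infty$.*
3. *Either $\widetilde{\deg}=c\deg$ and $\tilde\alpha=c\alpha$ for some $c>0$, or both spaces are of the form $F^{p,2}_0$ with $1<p<\infty$ (this includes $B^{2,2}_0$).*

*Proof.* Suppose $\widetilde{\deg}=c\deg$. Then the weighted subcoercive operators are the same, $\tilde D=cD$, and $\tilde B(x,t^{1/\tilde D})=B(x,t^{1/D})$ for $t\le1$. So multiplying the degrees and the smoothness by $c$ does not change a space. Moreover, $F^{p,2}_0(\beta)=L^p(\beta)$ for $1<p<\infty$ and every admissible filtration [2, Theorem 8.2]. This proves sufficiency.

Assume now that the spaces coincide. By Corollary 4.2 and the closed graph theorem, their quasi-norms are equivalent. Rescaling the second filtration and $\tilde\alpha$, we may assume (5.1).

**Step I: equal filtrations.** Apply (5.5) to both spaces, with $\varphi=e^{\mathrm i\theta}$. Comparing powers of $\delta$ gives
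$$Q/p-(1+\epsilon)\alpha=Q/\tilde p-(1+\epsilon)\tilde\alpha$$
for all $\epsilon$ in an interval. Hence $\alpha=\tilde\alpha$ and $p=\tilde p$. By (5.5) again, the quantity $\langle\varphi\rangle^-$ of either space is controlled by the quantity $\langle\varphi\rangle^+$ of the other. Lemma 5.4(i) with $h_l=1$ gives $q=\tilde q$.

Suppose the types differ. The inequalities supplied by Lemma 5.4 extend by uniform approximation to continuous $h_l$. Choose these with disjoint supports and $\|h_l\|_{L^p(\mathbb T)}=1$. We obtain $N^{1/q}\lesssim N^{1/p}$, and also the reverse inequality if $p<\infty$. Thus $p=q$.

**Step II: distinct filtrations.** Compare (5.5) and (5.6) for $\varphi=e^{\mathrm i\theta}$. This gives
$$Q/p-(1+\epsilon)\alpha=Q/\tilde p-(1+\tilde\epsilon)\tilde\alpha$$
for all $(\epsilon,\tilde\epsilon)$ in a non-empty open set. Hence $\alpha=\tilde\alpha=0$ and $p=\tilde p$. Consequently every trigonometric polynomial of mean zero satisfies
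$$\langle\varphi\rangle^-\lesssim\|\varphi\|_{L^p(\mathbb T)}\lesssim\langle\varphi\rangle^+.\tag{7.1}$$
Steps III–V show that (7.1) forces the first space to be $F^{p,2}_0$ with $1<p<\infty$. Exchanging the two spaces and normalizing afresh then gives the same conclusion for the second.

**Step III: $p<\infty$.** Suppose $p=\infty$. With $h_l=1$ we have $\|\varphi_R\|_\infty=N$, so (7.1) and Lemma 5.4(i) give $q=1$. For every $\nu$,
$$\|\mathcal V\varphi(t,\cdot)\|_{L^1(\mathbb T)}\ge\sigma(t\nu^\kappa)|\hat\varphi(\nu)|.$$
Integrate this with $\nu=3^l$ over the disjoint intervals $(3^{-l\kappa},3^{1-l\kappa})$. We get
$$\sum_{l\ge1}|\hat\varphi(3^l)|\lesssim\langle\varphi\rangle^-\lesssim\|\varphi\|_\infty.$$
This fails for the function
$$\varphi=\prod_{l=1}^N\big(1+\mathrm iN^{-1/2}\cos3^l\theta\big)-1,$$
built from a Riesz product. It has mean zero and is bounded by $1+\sqrt e$, whereas the sum on the left equals $N^{1/2}/2$.

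**Step IV: the type and $q$.** As $p<\infty$, we have $\langle\varphi\rangle^+\asymp\|\varphi\|_{L^p(\mathbb T)}$. Lemma 5.4 with $h_l=1$ gives $N^{1/q}\asymp N^{1/2}$, so $q=2$. If $A=B$, disjointly supported $h_l$ give $N^{1/2}\asymp N^{1/p}$, so $p=2$. In either case the space is $F_0^{p,2}$.

**Step V: $p>1$.** Let $\mathsf F_R$ be the Fejér kernel, and take $\varphi(\theta)=\mathsf F_R(\theta)-\mathsf F_R(\theta+\pi)$. As $R\to\infty$, the function $\mathcal V\varphi$ converges pointwise to
$$H(t,\theta)=2\sum_{\nu\text{ odd}}\sigma(t\nu^\kappa)e^{\mathrm i\nu\theta}.$$

If $p<1$, then $\|\mathsf F_R\|_{L^p(\mathbb T)}\to0$, because $\mathsf F_R(\theta)\lesssim\min(R,R^{-1}\theta^{-2})$ on $[-\pi,\pi]$. By (7.1) and Fatou's lemma we would have $H=0$, which is false.

If $p=1$, then $\|\varphi\|_{L^1(\mathbb T)}\le2$, and the same reasoning shows that $\theta\mapsto\|H(\cdot,\theta)\|_{L^2(dt/t)}$ is integrable. On the other hand, by convergence of Riemann sums,
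$$\theta\,H(t\theta^\kappa,\theta)\longrightarrow\int_{\mathbb R}\sigma(ts^\kappa)e^{\mathrm is}\,ds\qquad(\theta\to0^+).$$
The limit is continuous in $t$. It is not identically zero, since the non-zero even Schwartz function $\sigma(s^\kappa)$ has a non-zero Fourier transform. Fatou's lemma gives $\|H(\cdot,\theta)\|_{L^2(dt/t)}\gtrsim1/\theta$ for small $\theta>0$, a contradiction.

**Step VI: the measure.** We have proved conditions 1 and 3. Left translation by $y$ multiplies the two quasi-norms by $\chi(y)^{1/p}$ and $\tilde\chi(y)^{1/p}$ respectively. If $p<\infty$, the positive character $\chi/\tilde\chi$ is therefore bounded, hence trivial. ∎
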